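\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{On Domination Exponents When One Graph Is Fixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density domination exponent $C(G,H)$ is the least $c$ such that $t(G,T)\ge t(H,T)^c$ for every graph $T$. Blekherman, Raymond, Razborov and Wei proposed to determine it for all $H$ when $G$ is fixed and very simple. We show that this is impossible already for the book $B_k$, which consists of $k$ triangles on a common edge. For every sufficiently large fixed $k$, it is undecidable whether $C(B_k,H)\le c$, and for every fixed $k\ge 88$, it is undecidable whether $C(B_k,H)=c$. Our construction also shows that the exponent of the maximum number of copies of $H$ in a $(K_4-e)$-free graph cannot be determined by any algorithm. In contrast, if every block of $G$ is a clique, then $C(G,H)$ is given by an explicit linear program. In particular, this determines $C(P_2,H)$ for every $H$.
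\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\hom(H,T)$ for the number of homomorphisms from $H$ to $T$, and $t(H,T)=\hom(H,T)/v(T)^{v(H)}$ for their density. If $G$ has an edge and admits a homomorphism to $H$, the \emph{density domination exponent} \cite{Stoner,BRRW} is
\[
C(G,H)=\min\{c : t(G,T)\ge t(H,T)^c \text{ for all } T\}=\sup_{t(H,T)>0}\frac{\log t(G,T)}{\log t(H,T)}.
\]

Fixing $H=K_2$ leads to Sidorenko's problem. Fixing $G$ leads to a different classical question: how many copies of $H$ can a graph have, given its number of copies of $G$? For $G=K_2$, the answer follows from work of Alon \cite{Alon} and of Friedgut and Kahn \cite{FK}: $1/C(K_2,H)$ is the fractional matching number of $H$. Blekherman, Raymond, Razborov and Wei \cite[Section 6.2]{BRRW} proposed to extend this to other very simple graphs $G$, and called it the \emph{anti-Sidorenko} direction. As a first step they asked for $C(P_2,H)$, where $P_2$ is the path with two edges. They also asked whether $C(G,H)\le c$ is decidable, and repeated Stoner's question of whether $C(G,H)$ is always rational or algebraic.

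Decidability was settled very recently. Chen \cite{Chen1} and Konstantinidis, Li and Mogavero \cite{KLM} proved that linear information inequalities and bag containment of conjunctive queries are undecidable. Chen deduced that the validity of $t(G,T)\ge t(H,T)$ is undecidable for connected $G$ and $H$. He also obtained undecidability for an inequality among four fixed graphs with variable exponents. In the results for pairs, however, the dominating graph or query grows with the input, and the four fixed graphs encode a universal machine. These results leave room for a formula for $C(G,\cdot)$ for each of the simple graphs $G$ that one meets in extremal combinatorics.

Positive results point the same way. For homomorphism numbers, Kopparty and Rossman \cite{KR} gave a linear program when $G$ is chordal and $H$ is series-parallel. Abo Khamis, Kolaitis, Ngo and Suciu \cite{AKNS} proved decidability for arbitrary $H$ when $G$ is chordal and its maximal cliques share at most one vertex.

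\subsection{Our Results}

The \emph{book} $B_k$ consists of an edge and $k$ common neighbors of its ends. It is chordal, planar and series-parallel, and $\hom(B_k,T)$ is the $k$th moment of the number of triangles on an edge of $T$. We show that the anti-Sidorenko problem is unsolvable for this graph.

\begin{theorem}\label{thm:weak}
There is an absolute constant $k_0$ such that for every fixed $k\ge k_0$ the following problem is undecidable, and in fact co-r.e.-complete: given a graph $H$ and a rational number $c$, decide whether $C(B_k,H)\le c$. This holds even for connected graphs $H$ of bounded maximum degree.
\end{theorem}

The proof uses a theorem of Chen \cite{Chen2} on information inequalities, and $k_0$ depends on the size of his construction. Our second theorem is independent of that work and has an explicit constant. It says that even when a valid exponent is supplied, one cannot tell whether it is sharp.

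\begin{theorem}\label{thm:exact}
Fix $k\ge 88$. There is no algorithm which, given a connected graph $H$ and a rational number $c\ge C(B_k,H)$, decides whether $C(B_k,H)=c$.
\end{theorem}

Let $\ex(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices \cite{AS}. The $(K_4-e)$-free graphs are those in which every edge lies in at most one triangle, as in the problem of Ruzsa and Szemer\'edi \cite{RS}.

\begin{corollary}\label{cor:turan}
There is no algorithm which, given a graph $H$ and an integer $r$, decides whether $\ex(n,H,K_4-e)=n^{r-o(1)}$.
\end{corollary}

\begin{corollary}\label{cor:height}
Fix $k\ge88$. There is no computable function $f$ such that $C(B_k,H)$, whenever it exists, is an algebraic number of degree and height at most $f(v(H))$.
\end{corollary}

Sharing an edge is essential in these results. A connected graph is a \emph{block graph} if all its blocks are cliques; trees are an example. For $U\subseteq V(G)$, let $\rk(U)$ be $|U|$ minus the number of components of $G[U]$.

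\begin{theorem}\label{thm:block}
Let $G$ be a block graph that has an edge and admits a homomorphism to $H$. Then $1/C(G,H)$ is the minimum of $\sum_v a_v+\sum_S(|S|-1)\alpha_S$ over nonnegative numbers $a_v$ $(v\in V(H))$ and $\alpha_S$ $(\emptyset\ne S\subseteq V(H))$ such that
\[
\sum_{u\in V(G)}a_{\varphi(u)}+\sum_S\alpha_S\rk(\varphi^{-1}(S))\ge1\quad\text{for every homomorphism }\varphi\colon G\to H.
\]
\end{theorem}

This is a density version of the argument in \cite{AKNS}, and we claim little novelty for its proof. It answers \cite[Problem 5]{BRRW}; see Corollary~\ref{cor:P2}.

Section~\ref{sec:prelim} collects our tools and Section~\ref{sec:block} treats block graphs. Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}, and Theorem~\ref{thm:exact} and its corollaries in Section~\ref{sec:exact}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries and some general results}\label{sec:prelim}

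\subsection{Entropy deficiency}

Let $(X_p)_{p\in P}$ be jointly distributed random vertices of an $n$-vertex graph $T$, and let $\Ent$ denote entropy. For $S,U\subseteq P$, put
\[
D(S)=|S|\log n-\Ent(X_S),\qquad D(S\mid U)=D(S\cup U)-D(U).
\]
Then $D(S\mid U)\ge0$, and $D(S\mid U)\le D(S\mid U')$ whenever $U\subseteq U'$ and $S\cap U'=\emptyset$. In particular, $D$ is monotone, and superadditive on disjoint sets. If $X$ is a random homomorphism from $F$ to $T$, then $D(V(F))\ge-\log t(F,T)$, with equality when $X$ is uniform.

\subsection{Books and locally linear graphs}

A graph $H$ is \emph{locally linear} if each edge lies in exactly one triangle. We then call its vertices \emph{points} and its triangles \emph{lines}.

In every upper bound on $C(B_k,H)$, we take a graph $T$ with $t(H,T)>0$ and a uniformly random homomorphism $X\colon H\to T$. We choose the base of logarithms so that $\log t(B_k,T)=-k$. With this convention,
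\begin{equation}\label{eq:cost}
k/C(B_k,H)=\inf_T D(V(H)).
\end{equation}
For a line $\{a,b,c\}$, the pair $(X_a,X_b)$ and $k$ conditionally independent copies of $X_c$ form a random homomorphism from $B_k$ to $T$. Hence $D(ab)+kD(c\mid ab)\ge k$, that is,
\begin{equation}\label{eq:book}
D(c\mid ab)\ge1-D(ab)/k.
\end{equation}

Let $\mathcal L$ be a set of lines and let $U\subseteq U'$ be sets of points. We say that $U$ \emph{generates} $U'$ using $\mathcal L$ if $U'\setminus U$ can be listed so that each point lies on a line of $\mathcal L$ whose other two points are in $U$ or earlier in the list. No line is used twice in such a list. So if $\sigma(\mathcal L)$ is the sum of $D(ab)$ over all pairs contained in lines of $\mathcal L$, then \eqref{eq:book} gives
\begin{equation}\label{eq:gen}
D(U')\ge D(U)+|U'\setminus U|-\sigma(\mathcal L)/k.
\end{equation}

\subsection{Target graphs from linear equations}

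Our lower bounds for books use the following form of the construction in \cite{RS}.

\begin{lemma}\label{lem:realize}
Let $H$ be locally linear. Give each point $p$ an unknown $x_p\in\ZZ^{N_p}$, and each line $\{a,b,c\}$ an equation $\alpha x_a+\beta x_b+\gamma x_c=0$ with fixed integer matrices $\alpha,\beta,\gamma$. For $L\to\infty$, let $\mathcal S_L$ be a set of solutions of this system with all coordinates $O(L)$. Then there is a graph $T_L$ whose vertex classes $V_p$ are boxes of side $\Theta(L)$ in $\ZZ^{N_p}$, such that
\begin{enumerate}
\item there are edges between $V_a$ and $V_b$ only if $ab\in E(H)$, and none inside a class;
\item every triangle of $T_L$ satisfies the equation of the line to which it projects;
\item at least $L^{-o(1)}|\mathcal S_L|$ members of $\mathcal S_L$ are homomorphisms from $H$ to $T_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a line whose equation has $j$ rows. Put $a'=2\alpha x_a$, $b'=-\beta x_b$ and $c'=2\gamma x_c$, so that the equation reads $a'+c'=2b'$. A product of Behrend sets \cite{Behrend} is a subset of $[L]^j$ of size $L^{j-o(1)}$ with no nontrivial three-term progression. Let $\mathcal B$ be its translate by a uniformly random vector from a sufficiently large box of side $O(L)$, chosen independently for each line.

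Join $x_a$ to $x_b$ if $b'-a'\in\mathcal B$, join $x_b$ to $x_c$ if $c'-b'\in\mathcal B$, and join $x_a$ to $x_c$ if $(c'-a')/2\in\mathcal B$. In a triangle, these three elements of $\mathcal B$ form a progression. They are therefore equal, which gives (2). A solution is a homomorphism exactly when $b'-a'\in\mathcal B$ for every line. This has probability $L^{-o(1)}$, so some choice of translates gives (3).
\end{proof}

\section{Domination exponents for block graphs}\label{sec:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $X\colon H\to T$ be a uniformly random homomorphism, and choose the base so that $\log t(G,T)=-1$. For the upper bound on $C(G,H)$, we find a feasible point of value $D(V(H))$. Number the vertices of $H$ and, following \cite{AKNS}, put
\[
h(A)=\sum_j\max_{i\in A}I(X_i;X_j\mid X_1,\dots,X_{j-1})\qquad(\emptyset\neq A\subseteq V(H)).
\]
By the chain rule, $h(A)\le\Ent(X_A)$, with equality for singletons and for $A=V(H)$. Writing each maximum as an integral over its level sets, we obtain $\alpha_S\ge0$ with $h(A)=\sum_{S\cap A\ne\emptyset}\alpha_S$. Put $a_v=D(v)$. Then
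\begin{equation}\label{eq:normal}
D(A)-\sum_{v\in A}a_v\le\sum_{v\in A}h(v)-h(A)=\sum_S\alpha_S(|A\cap S|-1)_+,
\end{equation}
with equality for $A=V(H)$. Thus the objective equals $D(V(H))$.

Given $\varphi\colon G\to H$, sample a homomorphism from $G$ to $T$ one block at a time along the block tree. Each block $Q$ receives the law of $X_{\varphi(Q)}$, conditioned on the cut vertex already sampled. The deficiency of this homomorphism is at least $1$, and equals
\[
\sum_ua_{\varphi(u)}+\sum_Q\Big(D(\varphi(Q))-\sum_{u\in Q}a_{\varphi(u)}\Big).
\]
Feasibility follows from \eqref{eq:normal}, because $\varphi$ is injective on blocks and $\sum_Q(|Q\cap U|-1)_+=\rk(U)$.

For the lower bound, take a rational optimum of value $\mu$ and multiply it by a positive integer $M$ to make it integral. Fix a large $N$. Replace each $v\in V(H)$ by the class
\[
\prod_{S\ni v}[L^{\alpha_S}]\times[L^{N-a_v-\sum_{S\ni v}\alpha_S}].
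\]
For $uv\in E(H)$, join two vertices of the corresponding classes if they agree in every coordinate $S\supseteq\{u,v\}$. Add $L^N$ isolated vertices. The resulting graph $T$ has $t(H,T)=\Omega(L^{-M\mu})$. The homomorphisms from $G$ that project to a given $\varphi$ have density $O(L^{-M})$, by the constraint for $\varphi$. Hence $C(G,H)\ge1/\mu$.
\end{proof}

\begin{corollary}\label{cor:P2}
For every graph $H$ with an edge, $2/C(P_2,H)$ is the maximum of $\sum y_{uv}$ over nonnegative weights on the ordered edges of $H$ such that
\[
\sum_w y_{vw}+\frac12\sum_wy_{wv}\le1\quad(v\in V(H)),\qquad \sum_{u,v\in S}y_{uv}\le|S|-1\quad(\emptyset\ne S\subseteq V(H)).
\]
\end{corollary}

\begin{proof}
The constraint for a walk $uvw$ is the average of those for $uvu$ and $wvw$. The constraint for $uvu$ is $2a_u+a_v+2\sum_{S\ni u,v}\alpha_S\ge1$. Now take the dual program.
\end{proof}

\section{Domination exponents for books: valid inequalities}\label{sec:weak}

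The graph $H$ in this section describes a network of linear equations. Inequality \eqref{eq:book} makes each equation cost one unit of deficiency, less a discount of $D(ab)/k$. We arrange that the discounts on certain edges add up to a prescribed entropy form, while any other deviation from the network costs more than it saves.

A linear form in joint entropies is \emph{valid} if it is nonnegative for all finitely valued random variables. We use two known results.

\begin{theorem}[{Chen \cite[Section 3.1]{Chen2}}]\label{thm:chen}
There are an r.e.-complete set $\mathcal I$ of positive integers and integer linear forms $A,B,Z$, on a fixed number of variables, with the following property. Let $u=4^\nu$. If $\nu\notin\mathcal I$, then $u^2A+B-3uZ$ is valid. If $\nu\in\mathcal I$, then it is negative on the rank function of some arrangement of subspaces over $\QQ$.
\end{theorem}

\begin{theorem}[Chan \cite{Chan}]\label{thm:chan}
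Let $\phi(h)=\sum_{S\subseteq J}c_Sh(S)$ be valid, and put $r_i=\sum_{S\ni i}c_S$. Then all $r_i\ge0$, and the form $\phi^\circ(h)=\phi(h)-\sum_ir_i\big(h(J)-h(J\setminus i)\big)$ is valid.
\end{theorem}

Note that $\phi^\circ$ vanishes on the function $S\mapsto|S|$. Until Section~\ref{sec:weaklower}, ``bounded'' and $O(\cdot)$ refer to absolute constants, independent of $\nu$, $k$ and $T$.

\subsection{Removing the large coefficients}

\begin{lemma}\label{lem:local}
From $\nu$ one can compute a set of variables, a set of \emph{sources}, a set $A_i$ of one or two sources for each variable $i$, and a form $\Phi$ written as a sum of terms $\pm h(S)$. Each term has boundedly many variables, each variable lies in boundedly many terms, and each source lies in boundedly many sets $A_i$. Moreover:
\begin{enumerate}
\item If $\nu\notin\mathcal I$, then $\Phi$ is a sum of valid forms with bounded real coefficients. Each of them involves boundedly many variables, and each variable is involved in boundedly many of them.
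\item If $\nu\in\mathcal I$, then there are integer $N\times N$ matrices $P_{i,a}$ with $\Phi(h)<0$, where $h(S)$ is the joint rank of the maps $x\mapsto\sum_{a\in A_i}P_{i,a}x_a$ for $i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\phi_0=A+u^{-2}B-3u^{-1}Z$ is a sum of boundedly many terms $\pm2^{-j}h(S)$ with $j\in\{0,2\nu,4\nu\}$. Give all its variables one common source. We use the standard way of comparing two entropies through a third variable:
\[
e(X,Y;E):=\Ent(X\mid YE)+\Ent(Y\mid XE)+I(X;E)+I(Y;E)\ge|\Ent(X)-\Ent(Y)|.
\]

For each term $\pm2^{-j}h(S)$, let $Y_0$ be the tuple $S$. For $1\le i\le j$, introduce variables $Y_i,Y_i',E_i,E_i'$ on a new source, and let $E_i$ also use the source of $Y_{i-1}$. Put
\[
\Pi_i=e(Y_i,Y_i';E_i')+I(Y_i;Y_i')+e(Y_{i-1},Y_iY_i';E_i),
\]
so that $\Pi_i\ge|2h(Y_i)-h(Y_{i-1})|$ for all random variables. We obtain $\Phi$ by replacing the term with $\pm h(Y_j)+\sum_i\Pi_i$. This replacement adds
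\[
\sum_{i=1}^j\Big(\Pi_i\pm2^{i-j-1}\big(2h(Y_i)-h(Y_{i-1})\big)\Big),
\]
and each summand is valid. This proves (1).

For (2), take an arrangement with $\phi_0<0$. By passing to a direct sum, make all its ranks divisible by $2^{4\nu}$. Represent $Y_0$ by $h(S)$ independent linear functionals. Let $Y_i$ and $Y_i'$ be disjoint blocks of $2^{-i}h(S)$ coordinates of their source. Put $E_i'=Y_i+Y_i'$ and $E_i=Y_{i-1}+(Y_i,Y_i')$. Then every $\Pi_i$ vanishes, and $\Phi=\phi_0<0$. Finally, clear denominators and pad with zeros.
\end{proof}

\subsection{The graph $H$}

We build $H$ from a sequence of \emph{stages}. A stage is either a single point, or a path $q_0q_1\cdots q_\ell$ of new points together with \emph{labels} $y_1,\dots,y_\ell$ that are points of earlier stages. A path contributes the lines $\{q_{j-1},q_j,y_j\}$.

Immediately before each path, we choose a nonempty list $U=(w_1,\dots,w_t)$ of distinct existing points and create new one-point stages $s_0,\dots,s_t$, called \emph{spacers}. We put $W=s_0w_1s_1\cdots w_ts_t$. Write $A_S=\bigcup_{i\in S}A_i$. The stages are created in the following order.

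\begin{enumerate}
\item Each source is a one-point stage.
\item Each variable $i$ gets a path with $U=A_i$ and label sequence $WW$. Its ends are $b_i$ and $c_i$. Put $Z_S=\bigcup_{i\in S}\{b_i,c_i\}$.
\item A \emph{probe for $(y\mid U)$}, where $y\notin U$, is a path with label sequence $WyW$. For each term $+h(S)$ of $\Phi$ and each $i\in S$, add a probe for
\[
\big(c_i\mid\{b_i\}\cup Z_{\{j\in S:\,j<i\}}\big).
\]
For each term $-h(S)$ and each $a\in A_S$, add a probe for
\[
\big(a\mid Z_S\cup\{a'\in A_S:a'<a\}\big).
\]
\end{enumerate}

Let $P_0$ be the set of points created so far. Finally, for each probe with ends $p,p'$, add a new point $z$ and the line $\{p,p',z\}$. Two points are adjacent in $H$ if they are on a common line.

The graph $H$ is connected and has bounded degree. It is locally linear, with exactly the listed lines as triangles. To see this, consider a triangle in $P_0$ and the last stage $Q$ that it meets, which must be a path. Of any two consecutive labels, one is a spacer, and all neighbors of that spacer lie on $Q$. So the triangle has at least two points on $Q$. Equal labels are at least three positions apart, the first and last labels differ, and $\ell\ge6$. So the triangle is a line of $Q$, and no two lines share an edge.

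Let $R$ be the total length of the paths, let $\pi$ be the number of probes, and let $\omega$ be the sum of $|S|$ over the positive terms of $\Phi$. Put
\[
\kappa=R+\pi-\omega/k>0.
\]
We will show that $C(B_k,H)\le k/\kappa$ if and only if $\nu\notin\mathcal I$. A violation of a proposed rational exponent can be found by enumerating target graphs, so this proves Theorem~\ref{thm:weak}.

\subsection{The upper bound}

Let $\nu\notin\mathcal I$. By \eqref{eq:cost}, we must show that $D(V(H))\ge\kappa$.

For a stage $Q$ of length $\ell_Q\ge0$, let $\sigma_Q$ be the sum of $D(ab)$ over the pairs in its lines, and put
\[
\delta_Q=D(Q\mid\text{all earlier stages})-\ell_Q+\sigma_Q/k.
\]
By \eqref{eq:book}, $\delta_Q\ge0$. With $\Delta=\sum_Q\delta_Q$ and $\sigma=\sum_Q\sigma_Q$, we have
\begin{equation}\label{eq:P0}
D(P_0)=R+\Delta-\sigma/k.
\end{equation}

A family $\A$ of stages is \emph{closed} if it contains the stages of all its labels. We write $\cl(\cdot)$ for the smallest closed family containing given stages, and $\delta(\A)$, $\sigma(\A)$ for the sums over $\A$. A closed family has $|\A|+\sum_{Q\in\A}\ell_Q$ points, and their deficiency is at most $\sum_{Q\in\A}\ell_Q+\delta(\A)-\sigma(\A)/k$. So if $U$ generates these points using the lines of $\A$, then \eqref{eq:gen} gives
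\begin{equation}\label{eq:local}
D(U)\le|U|-|\A|+\delta(\A).
\end{equation}

The closure of a stage, or of the variable stages of a term or of a summand in Lemma~\ref{lem:local}(1), has bounded size. Each stage lies in boundedly many of these closures. We use this below whenever we add up error terms.

\smallskip
\emph{Step 1: $\sigma=O(\Delta)$.} A closed family is generated by any set that contains one point from each of its stages. Such a set in $\cl(Q)$ can be chosen to contain a given point of $Q$ and a given label of $Q$. Two consecutive points $q_{j-1},q_j$ of $Q$ generate $y_j$, so they can replace the points chosen from $Q$ and from the stage of $y_j$. By \eqref{eq:local}, every pair in a line of $Q$ therefore has $D(ab)\le\delta(\cl(Q))$. Now sum over all pairs.

\smallskip
\emph{Step 2: the function $g(S)=|S|-D(Z_S)$ satisfies $\Phi(g)\ge-O(\Delta)$.} Let $\phi$ be one of the valid summands of $\Phi$, with variable set $J$. The function $g$ differs from the entropy function $S\mapsto\Ent(X_{Z_S})$ by a multiple of $|S|$. Hence $\phi^\circ(g)\ge0$, by Theorem~\ref{thm:chan}.

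Let $\A$ be the closure of the paths of the variables in $J$. For $i\in J$, let $U$ be the set of points of $\A$ outside the path of $i$. Then \eqref{eq:local} and \eqref{eq:gen} give, respectively,
\[
D(U\cup Z_{\{i\}})\le|U|+2-|\A|+\delta(\A),\qquad D(U)\ge|U|-(|\A|-1)-\sigma(\A)/k.
\]
Consequently
\[
g(J)-g(J\setminus i)=1-D(Z_{\{i\}}\mid Z_{J\setminus i})\ge1-D(Z_{\{i\}}\mid U)\ge-\delta(\A)-\sigma(\A)/k.
\]
The numbers $r_i$ in Theorem~\ref{thm:chan} are bounded and nonnegative, so $\phi(g)\ge-O(\delta(\A)+\sigma(\A))$. Sum over $\phi$ and apply Step 1.

\smallskip
\emph{Step 3: the ends of a probe $Q$ for $(y\mid U)$ satisfy $D(pp')\le D(y\mid U)+\delta(\cl(Q))$.} Let $M$ be the set of spacers of $Q$. They are created after $U$ and $y$, so
\[
D(U\cup\{y\}\cup M\cup Q)\le D(U\cup\{y\})+\ell_Q+\delta(\cl(Q))-\sigma_Q/k.
\]
On the other hand, $y$ occurs only once as a label of $Q$. Starting from $U\cup M\cup\{p,p'\}$, we can generate the $\ell_Q-1$ interior points of $Q$ from the two ends, and then generate $y$. By \eqref{eq:gen}, the left side is at least $D(U)+D(pp')+\ell_Q-\sigma_Q/k$. Comparing the two bounds proves the claim.

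\smallskip
\emph{Step 4: conclusion.} For a positive term, the values $D(y\mid U)$ of its probes add up to at most $D(Z_S)=|S|-g(S)$. For a negative term, they add up to $D(A_S\cup Z_S)-D(Z_S)$. Let $\A$ be the closure of the paths of the variables in $S$. Applying \eqref{eq:local} to $A_S\cup Z_S$ together with the spacers of $\A$ gives $D(A_S\cup Z_S)\le|S|+\delta(\A)$. So the sum for a negative term is at most $g(S)+\delta(\A)$. By Steps 2 and 3,
\[
\sum_{\text{probes}}D(pp')\le\omega-\Phi(g)+O(\Delta)\le\omega+O(\Delta).
\]
Using \eqref{eq:book} for the lines $\{p,p',z\}$, and then \eqref{eq:P0} and Step 1, we get
\[
D(V(H))\ge D(P_0)+\sum_{\text{probes}}\Big(1-\frac{D(pp')}k\Big)\ge\kappa+\Delta-\frac{O(\Delta)}k.
\]
This is at least $\kappa$ once $k$ exceeds an absolute constant $k_0$.

\subsection{The lower bound}\label{sec:weaklower}

Let $\nu\in\mathcal I$. Take the matrices from Lemma~\ref{lem:local}(2), and replace them by their $k$-fold direct sums. Give each point of $P_0$ an unknown in $\ZZ^N$. The unknowns of the one-point stages and of the first points of paths are free. The others are determined by equations
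\[
x_{q_j}=x_{q_{j-1}}+M_jx_{y_j},
\]
where each $M_j$ is a nonsingular integer matrix. A label that occurs twice can be given any total coefficient $P$, by using $\lambda I$ and $P-\lambda I$ for a large integer $\lambda$. We give every spacer total coefficient zero, and we arrange that
\[
x_{c_i}-x_{b_i}=\sum_{a\in A_i}P_{i,a}x_a.
\]

For a probe for $(y\mid U)$, consider the linear functionals of $x_y$ that, as functions of the free unknowns, are linear combinations of the coordinates of $x_U$. Let $d$ be the dimension of this space, which is a multiple of $k$. Equivalently, $N-d$ is the increase in rank when $x_y$ is added to $x_U$. The unknowns of $Z_S$ have joint rank $N|S|+h(S)$. Hence the numbers $d$ add up to $N|S|-h(S)$ for a positive term, and to $h(S)$ for a negative term. In total,
\[
\sum d=N\omega-\Phi(h)>N\omega.
\]

Let the coefficient of $y$ be a nonsingular matrix whose first $d$ rows span this space of functionals. Choose the total coefficients of the points of $U$ to cancel these $d$ rows, scaling the rows first to make all entries integral. Then $x_p$ and $x_{p'}$ agree in their first $d$ coordinates. Give $z$ an unknown in $\ZZ^{N-d}\times\ZZ^{d/k}$. Its first component is required to equal the sum of the last $N-d$ coordinates of $x_p$ and of $x_{p'}$, and its second component is free.

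Apply Lemma~\ref{lem:realize} to the solutions whose free coordinates lie in $[L]$. Then delete the edges between $V_p$ and $V_{p'}$ whose ends differ in the first $d$ coordinates; this destroys none of our solutions. The resulting graph $T$ has $n=\Theta(L^N)$ vertices. There are $|P_0|-R$ free unknowns in $P_0$, so
\[
t(H,T)\ge n^{-\kappa'-o(1)},\qquad\kappa'=R+\pi-\frac{\sum d}{kN}<\kappa.
\]
Between $V_p$ and $V_{p'}$ there are $O(L^{2N-d})$ edges, each lying in $O(L^{d/k})$ triangles. Every other edge lies in at most one triangle. Hence $\hom(B_k,T)=O(n^2)$, that is, $t(B_k,T)=O(n^{-k})$. It follows that $C(B_k,H)\ge k/\kappa'>k/\kappa$. This completes the proof of Theorem~\ref{thm:weak}.\qed

\section{Domination exponents for books: exact values}\label{sec:exact}

Here we reduce from the word problem. The idea of encoding it by three-point lines, and of using a solvable group to obtain approximate linear models, comes from K\"uhne and Yashfe \cite{KY}. Yashfe \cite{Yashfe} treated limits of entropy functions by proving a Desargues theorem for them. We instead use a van Kampen diagram inside a blow-up. We use square complexes so that the degrees stay bounded and $H$ has no unwanted triangles.

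\subsection{The graph $H$}

Two edges of a square complex are \emph{opposite} if they are opposite sides of a square.

\begin{lemma}\label{lem:complex}
Given a finitely presented group $\Gamma$ and a word $w$, one can construct a finite connected square complex $K$ with $\pi_1(K)=\Gamma$, and a $6$-cycle $\gamma$ representing the conjugacy class of $w$, with the following properties.
\begin{enumerate}
\item The $1$-skeleton is simple and bipartite, $\gamma$ is induced, and every edge lies in a square.
\item No two edges are opposite in two squares, and no three edges are pairwise opposite.
\item No edge is opposite to two edges of $\gamma$, and an edge opposite to an edge of $\gamma$ is disjoint from $\gamma$.
\item The squares can be split into eight classes, each consisting of vertex-disjoint squares.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a generator equal to $w$ and triangulate the presentation complex, so that $w$ is represented by a simple cycle. In the $1$-skeleton, replace each vertex by a path with one vertex for each incident edge. Then subdivide every edge into four. The resulting graph $G_0$ is bipartite, has maximum degree at most three, and all its cycles are induced and have length at least $12$. The cycle for $w$ lifts to a cycle $C_0$ of $G_0$, and the boundaries of the triangles lift to cycles $C_1,\dots,C_m$.

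Take the product of $G_0$ with the path $0,1,\dots,m$, including its squares. At height $j$, write $C_j=v_1\cdots v_{2\ell}$. Fill this cycle with a ladder by adding the rungs $v_iv_{2\ell+1-i}$ for $1<i<\ell$ and the resulting $\ell-1$ squares. At height $0$, omit the rung with $i=2$ and its two squares. This leaves a hexagon $\gamma$ homotopic to $C_0$, and the fundamental group is $\Gamma$.

Property (1) is clear. On the vertical edges, the opposite relation forms copies of $G_0$. On the horizontal edges, it forms a linear forest at each height and also joins the copies of an edge of $G_0$ at consecutive heights. This gives (2) and (3). For (4), classify the product squares by a proper $3$-edge-coloring of $G_0$ and the parity of the height, and the ladder squares by the parity of their position.
\end{proof}

Write $\gamma=u_1\cdots u_6$ and $e_i=u_iu_{i+1}$. The point set $P$ of $H$ consists of the vertices, edges and squares of $K$, and four further points $p_1,\dots,p_4$. There is a line $\{u,v,e\}$ for every edge $e=uv$, and a line $\{e,e',f\}$ whenever $e,e'$ are opposite sides of a square $f$. There are also five \emph{special} lines:
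\[
\{e_1,e_3,p_1\},\quad\{p_1,e_6,p_2\},\quad\{p_2,e_2,p_3\},\quad\{p_3,e_5,p_4\},\quad\{p_4,e_4,u_1\}.
\]

Collinear points are adjacent in $H$. Without the special lines, (1) and (2) show that the graph is locally linear and that its triangles are the listed lines. By (1) and (3), the pairs $e_1e_3$ and $e_4u_1$ are new edges, and their only common neighbors are $p_1$ and $p_4$, respectively. No two edges of $\gamma$ are opposite, so the four neighbors of each $p_j$ span only the two edges in its lines. Hence $H$ is locally linear.

Let $V$ be the vertex set of $K$, and put $r=|V|$ and $R=|P|-r$. Note that $V$ generates $P$. From now on, $k\ge88$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Put $\varepsilon=D(P)-R$. Then $\varepsilon\ge0$, and $D(c\mid ab)\ge1-87\varepsilon$ for every line $\{a,b,c\}$. In particular, $C(B_k,H)\le k/R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of $D(ab)$ over all collinear pairs, and put $\Delta=\varepsilon+\sigma/k$. By \eqref{eq:gen}, every set $U$ of $r$ points that generates $P$ satisfies $D(U)\le\Delta$.

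The nine points of a square (its corners, its sides and the square itself) form a $3\times3$ grid whose rows and columns are lines. Every $2\times2$ subgrid generates this grid. Fix one of the eight classes of squares. Replacing the corners of each square in the class by a $2\times2$ subgrid turns $V$ into another generating set of size $r$. A subgrid splits into two collinear pairs in two ways, which gives $18$ choices for each square. Each collinear pair of the grid occurs in two of them. By superadditivity and averaging, the sum of $D(ab)$ over the collinear pairs in the squares of this class is at most $9\Delta$.

The special lines form a path $e_1p_1p_2p_3p_4u_1$ with labels $e_3,e_6,e_2,e_5,e_4$. These five labels and any one point of the path generate $u_1$, and then all vertices of $\gamma$. So do two consecutive points of the path and the other four labels. Hence each of the $15$ pairs in special lines lies in a generating set of size $r$.

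Altogether, $\sigma\le(8\cdot9+15)\Delta=87\Delta$. Thus $\varepsilon=\Delta-\sigma/k\ge\Delta/88\ge0$, and $\sigma/k\le87\varepsilon$. Now apply \eqref{eq:book} and \eqref{eq:cost}.
\end{proof}

\begin{lemma}\label{lem:strict}
If $\gamma$ is null-homotopic in $K$, then $C(B_k,H)<k/R$.
\end{lemma}

\begin{proof}
By van Kampen's lemma \cite{LS}, there is a finite simply connected plane square complex $Y$, with a combinatorial map to $K$ that takes its boundary to $\gamma$. Let $m$ be the number of vertices of $Y$. Let $\theta$ be the minimum of $D(c\mid ab)$ over all lines $\{a,b,c\}$ and all choices of $c$. We claim that
\begin{equation}\label{eq:gain}
D(P)\ge\theta\,(R+m^{-r}).
\end{equation}
Together with Lemma~\ref{lem:upper}, this gives $R+\varepsilon\ge(1-87\varepsilon)(R+m^{-r})$. So $\varepsilon$ is bounded away from zero independently of $T$, and the lemma follows from \eqref{eq:cost}.

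To prove \eqref{eq:gain}, we blow up the vertices one at a time, in the manner of \cite[Lemma 2.2]{BRRW}. The \emph{support} of a vertex, edge or square is its vertex set, and the support of $p_j$ is the vertex set of $\gamma$. For $U\subseteq V$, let $P^U$ consist of the pairs $(p,i)$ with $p\in P$ and $i\colon\supp(p)\cap U\to[m]$. Each map $U\to[m]$ selects a copy of $P$ in $P^U$. The lines of $P^U$ are the lines of these copies.

We construct random vertices of $T$ indexed by $P^U$ so that every such copy has the law of $X$. To pass from $U$ to $U\cup\{v\}$, let $O\subseteq P^U$ consist of the points whose support avoids $v$. Take $m$ conditionally independent copies of the variables indexed by $P^U\setminus O$, given those indexed by $O$.

For a set $S$ of points, let $\xi(S)$ be $D(S)$ minus $\theta$ times the number of points of $S$ that are not copies of vertices. The set $O$ is generated by the copies of vertices in it, so $\xi(O)\ge0$. Therefore
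\[
\xi(P^{U\cup\{v\}})=m\,\xi(P^U)-(m-1)\,\xi(O)\le m\,\xi(P^U),
\]
and so $\xi(P^V)\le m^r\xi(P)$.

Number the vertices of $Y$ by $[m]$. This embeds them in $V\times[m]$, and sends the edges and squares of $Y$ to points of $P^V$. Take a spanning tree of $Y$. The remaining edges are dual to a spanning tree of the dual graph, which we root at the outer face. Three sides of a square generate the fourth. Working inwards from the leaves of the dual tree, we see that the $m-1$ edges of the spanning tree generate all edges of $Y$. The six boundary edges then generate the boundary copy of $u_1$ through the special lines. Since $Y$ is connected, we obtain all its vertices.

Adding the other $rm-m$ points of $V\times[m]$, we find that $P^V$ is generated by at most $rm-1$ points. Each generated point adds at least $\theta$ to the deficiency, so $\xi(P^V)\ge\theta$. Hence $\xi(P)\ge\theta m^{-r}$, which is \eqref{eq:gain}.
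\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Suppose that a homomorphism from $\pi_1(K)$ to an amenable group $\Lambda$ sends $\gamma$ to an element of infinite order. Then $\ex(n,H,K_4-e)\ge n^{r-o(1)}$.
\end{lemma}

\begin{proof}
Label the oriented edges of $K$ by elements $g_{uv}=g_{vu}^{-1}$ of $\Lambda$, so that the product around each square is $1$ and the product around $\gamma$ has infinite order. Take a F\o lner set of size $N$. Extend left multiplication by each $g_{uv}$ to a permutation of this set, with permutation matrices $A_{uv}=A_{vu}^{-1}$. Given $\delta>0$, a sufficiently invariant F\o lner set ensures two things: the product around each square moves at most $\delta N$ elements, and the product around $\gamma$ has at most $\delta N$ cycles.

Give each point an unknown in $\ZZ^N$. Put $y_{uv}=x_u-A_{uv}x_v$, so that $y_{vu}=-A_{vu}y_{uv}$. For each edge $e=uv$, choose an orientation and impose $x_e=y_{uv}$. For a cycle $v_1\cdots v_\ell$, put $F_1=I$, $F_{i+1}=F_iA_{v_iv_{i+1}}$ and $z_i=F_iy_{v_iv_{i+1}}$. Each $z_i$ is a signed permutation of the unknown of the $i$th edge, and the sum telescopes:
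\begin{equation}\label{eq:tele}
z_1+\dots+z_\ell=(I-F_{\ell+1})x_{v_1}.
\end{equation}

For a square $f$, impose $x_f=z_1+z_3$ and $x_f+z_2+z_4=0$. By \eqref{eq:tele}, the second equation follows from the first if $x_{v_1}$ vanishes on the at most $\delta N$ coordinates moved by $F_5$.

For $\gamma$, impose
\[
x_{p_1}=z_1+z_3,\quad x_{p_2}=x_{p_1}+z_6,\quad x_{p_3}=x_{p_2}+z_2,\quad x_{p_4}=x_{p_3}+z_5,\quad x_{p_4}+z_4=Mx_{u_1}.
\]
Here $M$ is obtained from $I-F_7$ by replacing one row in each cycle of $F_7$ with the corresponding row of $I$. This matrix is nonsingular. By \eqref{eq:tele}, the last equation follows from the others if $x_{u_1}$ vanishes on one specified coordinate in each cycle.

Set these coordinates to zero, and let the other coordinates of the $x_v$, $v\in V$, range over $[L]$. This gives at least $L^{N(r-O(\delta))}$ solutions, where the implied constant depends only on $K$. All coefficient matrices are nonsingular. So in the graph $T_L$ of Lemma~\ref{lem:realize}, every edge lies in at most one triangle. This graph has $n=\Theta(L^N)$ vertices and at least $n^{r-O(\delta)-o(1)}$ copies of $H$. Other values of $n$ are reached by adding isolated vertices, and $\delta$ is arbitrary.
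\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:turan}]
Kharlampovich \cite{Kh} constructed a finitely presented solvable group $\Gamma_0$ with undecidable word problem. Given a word $w_0$ in its generators, apply Lemma~\ref{lem:complex} to $\Gamma=\Gamma_0*\langle t\rangle$ and $w=w_0tw_0^{-1}t^{-1}$, and construct $H$. By Lemma~\ref{lem:upper}, $C(B_k,H)\le k/R$.

A $(K_4-e)$-free graph $T$ on $n$ vertices has $\hom(B_k,T)\le n^2$, so $t(H,T)\le n^{-k/C(B_k,H)}$. Thus
\begin{equation}\label{eq:turan}
\ex(n,H,K_4-e)\le n^{\,r+R-k/C(B_k,H)}.
\end{equation}

If $w_0=1$ in $\Gamma_0$, then $\gamma$ is null-homotopic. By Lemma~\ref{lem:strict}, $C(B_k,H)<k/R$, and the exponent in \eqref{eq:turan} is less than $r$.

If $w_0\ne1$, map $\Gamma$ to the wreath product $\ZZ\wr\Gamma_0$ by sending $t$ to the generator of the copy of $\ZZ$ at the identity. This group is solvable, hence amenable. The image of $w$ is a nonzero element of the torsion-free base group. Lemma~\ref{lem:lower} and \eqref{eq:turan} then give $C(B_k,H)=k/R$ and $\ex(n,H,K_4-e)=n^{r-o(1)}$.

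So an algorithm for either problem would solve the word problem in $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Suppose that $f$ exists. For each graph $H$ constructed above, we can then compute a rational $c<k/R$ such that $C(B_k,H)\notin(c,k/R)$, since only finitely many algebraic numbers have given bounds on degree and height. Now $w_0\ne1$ if and only if some graph $T$ satisfies $t(B_k,T)<t(H,T)^c$. Hence the words with $w_0\neq1$ can be enumerated. So can the words with $w_0=1$, and the word problem would be decidable.
\end{proof}

\section{Open questions}\label{sec:open}

The book $B_1$ is a block graph, and we have not tried to optimize the constant $88$.

\begin{problem}
What is the least $k$ for which $C(B_k,\cdot)$ cannot be determined by an algorithm? In particular, is there a formula for $C(K_4-e,H)$?
\end{problem}

Our arguments depend on triangles in $G$.

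\begin{problem}
Is there a formula for $C(C_4,H)$? Does Theorem~\ref{thm:weak} hold with a fixed bipartite graph of treewidth two in place of $B_k$?
\end{problem}

Both of our reductions test an exact value, and neither has a computable gap.

\begin{problem}
For fixed $k$, is there an algorithm that approximates $C(B_k,H)$ to any given precision?
\end{problem}

\end{document}
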